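# Every contact structure on the 3-sphere comes from a curl eigenfield of the round metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralta-Salas and Slobodeanu constructed nowhere vanishing curl eigenfields on the round $S^3$ whose contact structures are overtwisted with Hopf invariant $0$ or $-1$, and asked whether any other value occurs. We show that every positive contact structure on $S^3$ occurs, up to isotopy, at every sufficiently large even eigenvalue $\lambda$. The tight structure occurs at every even $\lambda\ge2$. For large even $\lambda$, all overtwisted structures with Hopf invariant $|h|\le c_0\lambda^4$ occur, and the exponent $4$ is optimal.

## 1. Introduction

Give $S^3\subset\mathbb C^2$ the round metric and the boundary orientation. Let $E_\lambda$ be the space of real vector fields with $\operatorname{curl}V=\lambda V$, where $\lambda\neq0$. If $V\in E_\lambda$ has dual form $\alpha$, then $\alpha\wedge d\alpha=\lambda|V|^2\,\mathrm{vol}$. So if $V$ is nowhere zero, $V^\perp$ is a contact structure, and it is positive when $\lambda>0$.

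For a nowhere zero field $V$, let $H(V)$ be the Hopf invariant of $V/|V|:S^3\to S^2$ in the standard orthonormal frame $(R,X_1,X_2)$ of Hopf fields. By Eliashberg [E1, E2], the positive contact structures on $S^3$ are, up to isotopy, the tight structure $\xi_{\rm std}$ and one overtwisted structure $\xi_h$ for each value $h\in\mathbb Z$ of $H$.

### Previous results

If the metric may be chosen freely, every contact form is a curl eigenform [CH, EG]. Cardona and Kepplinger [CK] recently extended this correspondence to forms with transverse zeros.

For the round metric, the best result I know is that of Peralta-Salas and Slobodeanu [PS2, Theorem 2]:

* a nowhere zero eigenfield has even eigenvalue;
* for $m\ge2$, the space $E_{2m}$ contains a field defining $\xi_0$ if $m$ is odd, and $\xi_{-1}$ if $m$ is even, with a mirror statement for negative eigenvalues.

Following a suggestion of Komendarczyk, they give further circle-invariant overtwisted examples, without computing their Hopf invariants [PS2, §6.1]. They ask whether a Hopf invariant other than $0,-1$ can occur [PS2, §6.2]. The tight eigenfields on $S^3$ in that paper are the Hopf fields, with $\lambda=\pm2$.

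### New results

Say that a contact structure is *realized at $\lambda$* if it is isotopic to $V^\perp$ for a nowhere zero $V\in E_\lambda$.

**Theorem 1.** *There are constants $c_0,\lambda_0>0$ such that the following hold.*

*(a) The tight structure $\xi_{\rm std}$ is realized at every even $\lambda\ge2$.*

*(b) For every even $\lambda\ge\lambda_0$ and every integer $h$ with $|h|\le c_0\lambda^4$, the overtwisted structure $\xi_h$ is realized at $\lambda$.*

*(c) Every nowhere zero $V\in E_\lambda$ with $\lambda>0$ satisfies $|H(V)|\le\frac12(\lambda-2)^4$.*

An orientation-reversing isometry exchanges $E_\lambda$ and $E_{-\lambda}$, so the theorem also covers negative contact structures. Recall that a metric is *weakly compatible* with $\ker\alpha$ if $*d\alpha$ is a positive function times $\alpha$.

**Corollary 2.** *Every positive contact structure on $S^3$ is realized at all but finitely many positive even eigenvalues. In particular, it is isotopic to one with which the round metric is weakly compatible. The least eigenvalue realizing $\xi_h$ is comparable to $(1+|h|)^{1/4}$. The number of isotopy classes realized at an even $\lambda$ is comparable to $\lambda^4$.*

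### Method

For (b), we start with eigenfields invariant under the circle action of weights $(1,\pm3)$. Their Hopf invariant is a quadratic function of an Euler characteristic, which we vary in bounded steps over a range of order $\lambda^2$. This reaches values of order $\lambda^4$ but leaves gaps.

To fill the gaps, we make the invariant field vanish to second order along a number of orbits proportional to $\lambda$. We then break the symmetry so that each of these orbits splits into a two-strand braid with a prescribed number of twists.

The reduction of invariant eigenfields to a scalar equation follows Komendarczyk [K]. Comparing vector fields through their collinearity link follows Dufraine [D]. Resolving a checkerboard nodal pattern by a small perturbation goes back to Stern and Lewy; we use it in the manner of Eremenko, Jakobson and Nadirashvili [EJN]. Formula (1) is a spherical version of the Chandrasekhar–Kendall construction.

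## 2. Explicit eigenfields, and proofs of (a) and (c)

Write $z_1=ce^{i\phi_1}$ and $z_2=\sigma e^{i\phi_2}$, where $c=\cos s$, $\sigma=\sin s$ and $0\le s\le\pi/2$. Put $\partial_j=\partial_{\phi_j}$. The frame $(\partial_1/c,\partial_s,\partial_2/\sigma)$ is positive and orthonormal.

The Hopf field $R=\partial_1+\partial_2$ lies in $E_2$ and has $H(R)=0$. The field $R'=\partial_1-\partial_2$ lies in $E_{-2}$ and has $H(R')=-1$ [PS2, Lemma 3]. From now on, $\lambda=2m>0$ is even.

### Explicit eigenfields

Let $Y$ be a complex spherical harmonic of degree $\lambda-2$. Since $R$ is Killing,
$$\operatorname{curl}(YR)=\nabla Y\times R+2YR,\qquad \operatorname{curl}(\nabla Y\times R)=\lambda(\lambda-2)YR+\nabla(RY).$$
It follows that
$$W=\lambda^2YR+\lambda\nabla Y\times R+\nabla(RY)\in E_\lambda\otimes\mathbb C.\tag{1}$$

Let $a,b,l$ be integers with $l\ge0$ and $|a|+|b|+2l=\lambda-2$. Denote by $W_{a,b}$ the field (1) for the standard harmonic
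$$Y=e^{i(a\phi_1+b\phi_2)}y(s),\qquad y=c^{|a|}\sigma^{|b|}\,\frac{P_l^{(|b|,|a|)}(\cos2s)}{P_l^{(|b|,|a|)}(1)},$$
where $P_l^{(\cdot,\cdot)}$ is a Jacobi polynomial. Put $\mu=a+b$. Omitting the exponential factor, we have
$$\begin{aligned}
W_{a,b}\cdot\partial_1&=(\lambda^2c^2-\mu a)y+\lambda c\sigma y',\\
W_{a,b}\cdot\partial_2&=(\lambda^2\sigma^2-\mu b)y-\lambda c\sigma y',\\
W_{a,b}\cdot\partial_s&=i\mu y'+i\lambda(bc/\sigma-a\sigma/c)y.
\end{aligned}\tag{2}$$
Hence, as $s\to0$,
$$s^{-|b|}\big(W_{a,b}\cdot\partial_1,\ W_{a,b}\cdot\partial_2,\ s\,W_{a,b}\cdot\partial_s\big)\longrightarrow
\begin{cases}(\lambda+\mu)(\lambda-a,-b,ib),&b>0,\\ (\lambda-\mu)(\lambda+a,b,ib),&b<0.\end{cases}\tag{3}$$
The factors $\lambda\pm\mu$ are nonzero.

### Proof of Theorem 1(a)

Let $\eta=R^\flat$ and $\Omega=z_1dz_2-z_2dz_1=X_1^\flat+iX_2^\flat$. On $S^3$,
$$*d\Omega=2\Omega,\qquad *(\eta\wedge\Omega)=-i\Omega,\qquad dz_2=iz_2\eta+\bar z_1\Omega .$$
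Therefore $*d(z_2^{\lambda-2}\Omega)=\lambda z_2^{\lambda-2}\Omega$. Consider the $\lambda$-eigenform
$$\alpha=\operatorname{Re}(z_2^{\lambda-2}\Omega)+\varepsilon W_{0,0}^\flat,\qquad\varepsilon>0 .$$
It satisfies $\alpha(R)=\varepsilon\lambda^2y(s)$, with $y(0)=1$. For $\alpha_t=(1-t)\alpha+t\eta$, $0\le t\le 1$, we have
$$\alpha_t\wedge d\alpha_t=\big[\lambda(1-t)^2|\alpha|^2+(\lambda+2)t(1-t)\alpha(R)+2t^2\big]\mathrm{vol}.$$

On a fixed neighbourhood of $\{z_2=0\}$ we have $\alpha(R)>0$, so the bracket is positive. Outside it, $|\alpha|$ stays bounded below as $\varepsilon\to0$, while $\alpha(R)=O(\varepsilon)$. So for small $\varepsilon$ the bracket is positive everywhere. Thus $\alpha$ is nowhere zero, and Gray stability shows that $\ker\alpha$ is isotopic to $\ker\eta=\xi_{\rm std}$. ∎

### Proof of Theorem 1(c)

The components $f_0,f_1,f_2$ of $V$ in the Hopf frame are restrictions of homogeneous harmonic polynomials of degree $\lambda-2$ [PS1, Proposition 1]. We may assume $H(V)\ne0$. After a constant rotation of the frame, $\pm(1,0,0)$ are regular values of $V/|V|$. Their preimages $L_\pm$ satisfy $|\operatorname{lk}(L_+,L_-)|=|H(V)|$.

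The cone $Z=\{f_1=f_2=0\}\subset\mathbb R^4\setminus\{0\}$ is cut out transversally, and $Z\cap S^3=L_+\cup L_-$. By parametric transversality, we can choose $o\notin Z\cup\{0\}$ so that
$$(L_+\cup L_-)\times(\mathbb R\setminus\{0\})\to\mathbb R^4\setminus\{0\},\qquad(x,\tau)\mapsto x+\tau o,$$
is transverse to $Z$.

Restrict $x$ to one of the two links and $\tau$ to one sign, and project radially to $S^3$. This gives a singular surface bounded by that link, so it has at least $|H(V)|$ intersections with the other link. The four choices yield at least $4|H(V)|$ nondegenerate solutions $(x,\tau)\in\mathbb R^5$ of
$$|x|^2=1,\qquad f_1(x)=f_2(x)=f_1(x+\tau o)=f_2(x+\tau o)=0 .$$
By Bézout's theorem there are at most $2(\lambda-2)^4$ such solutions. ∎

## 3. A circle action

Fix $q\in\{3,-3\}$ and put
$$K=\partial_1+q\partial_2,\qquad\vartheta=\phi_2-q\phi_1 .$$
The Killing field $K$ is nowhere zero and is homotopic to $R$ or $R'$. So $H(K)=0$ for $q=3$, and $H(K)=-1$ for $q=-3$. Below, "invariant" means invariant under the flow of $K$.

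The *exceptional* orbit $\{z_1=0\}$ has isotropy group $\mathbb Z/3$. All other orbits are *regular*: they have period $2\pi$ and are unknots. Orient the orbits by $K$. Two regular orbits have linking number $q$, and a regular orbit has linking number $q/3$ with the exceptional one.

The orbit space is a sphere with one cone point of order $3$. Away from that point we use the coordinate $z=\sigma e^{i\vartheta}$. Near it we use the threefold uniformizing coordinate $\zeta=ce^{i\vartheta/3}$.

For $V\in E_\lambda$, Cartan's formula gives
$$[K,V]=\nabla(V\cdot K)+\lambda V\times K.\tag{4}$$
If $V$ is invariant and $f=V\cdot K$, it follows that $V$ equals
$$V_f:=|K|^{-2}\big(fK+\lambda^{-1}\nabla f\times K\big).\tag{5}$$
We use the notation $V_f$ for every smooth invariant function $f$. This field vanishes exactly where $f=df=0$.

The form $\kappa=K^\flat/|K|^2$ satisfies $i_Kd\kappa=0$ and $\kappa\wedge d\kappa=2q|K|^{-4}\mathrm{vol}$. Hence $\operatorname{curl}(K/|K|^2)=2qK/|K|^4$. If $V_f\in E_\lambda$, taking the divergence of $|K|^{-2}\nabla f=\lambda|K|^{-2}K\times V_f$ gives
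$$\operatorname{div}\big(|K|^{-2}\nabla f\big)+\big(\lambda^2|K|^{-2}-2q\lambda|K|^{-4}\big)f=0.\tag{6}$$

**Definition.** An invariant function $f$ is *$(r,s_0)$-admissible* if $V_f\in E_\lambda$, the zero set of $V_f$ consists exactly of the regular orbits
$$\gamma_j=\{s=s_0,\ \vartheta=2\pi j/r\},\qquad j=1,\dots,r,$$
and $f$ vanishes to order exactly three along each $\gamma_j$.

By (6), the cubic term of $f$ on a normal plane to $\gamma_j$ is harmonic. So $\gamma_j$ is an isolated critical orbit, at which the gradient on the orbit space has index $-2$. The remaining critical points form a compact subset of $\{f\ne0\}$.

Perturb $f$ slightly near this compact set to an invariant function $\tilde f$ whose critical orbits, other than the $\gamma_j$, are nondegenerate. Give such an orbit index $+1$ at an extremum and $-1$ at a saddle. The exceptional orbit, which is necessarily an extremum, is instead given index $1/3$. Define
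$$I(f)=\sum_{\gamma\ne\gamma_1,\dots,\gamma_r}\operatorname{sgn}\tilde f(\gamma)\,\operatorname{ind}(\gamma),$$
where the sum is over critical orbits of $\tilde f$.

By homotopy invariance of the degree, $I(f)$ does not depend on the small perturbation. It can be computed from the usual local indices of $\nabla f$, with the total in the $\zeta$-chart divided by $3$.

**Lemma 3.** *Let $U$ be a nowhere zero field whose projection to $K^\perp$ vanishes transversally. Orient the zero set $C$ of this projection as the zero set of a section of the oriented bundle $K^\perp$. Put $C_\pm=C\cap\{\pm U\cdot K>0\}$. Then*
$$H(U)=H(K)-\operatorname{lk}(C_+,C_-).$$

*Proof.* Complete $K/|K|$ to a positive orthonormal frame. The Hopf invariant of $U$ in this frame is $H(U)-H(K)$, because pointwise multiplication induces addition in $\pi_3(SO(3))\cong\pi_3(S^2)$. In this frame, $C_\pm$ are the preimages of the two poles of $S^2$. Projection to the equatorial plane preserves orientation at one pole and reverses it at the other. So the linking number of the oriented preimages is $-\operatorname{lk}(C_+,C_-)$. ∎

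## 4. Splitting the zero orbits into braids

Define
$$h_q(x)=H(K)+q\Big(\frac{x^2}{4}-\frac49\Big).$$

**Proposition 4.** *There is an absolute constant $c_1>0$ with the following property. Suppose that $r\ge2$, that $8r\le\lambda/2-2$, and that $s_0>0$ is sufficiently small in terms of $\lambda$ and $r$. Let $f$ be $(r,s_0)$-admissible, with $I=I(f)\ge4$.*

*Then $h_q(I)$ and $h_q(I-2)$ are integers of opposite parity. Moreover, $\xi_h$ is realized at $\lambda$ whenever*
$$h=h_q(I')-2k,\qquad I'\in\{I,I-2\},\qquad k\in\mathbb Z,\quad 0\le k\le(r-1)\lfloor c_1\lambda\rfloor .$$

The proof uses two lemmas. Parametrize each $\gamma_j$ by the flow time $\theta=\phi_1$.

**Lemma 5 (interpolation).** *Let $r$ and $s_0$ be as in Proposition 4. Prescribe a real vector field along each $\gamma_j$. Suppose its components in an invariant frame are trigonometric polynomials in $\theta$ with only even frequencies $\nu$, $|\nu|\le\lambda/2$. Then some $W\in E_\lambda$ takes these values on all the $\gamma_j$.*

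*Proof.* Fix such a $\nu$ and $d\in\{1,\dots,r\}$. Take $b=d$, $d+r$, $d-2r$, and in each case put $a=\nu-qb$. Then $a+b$ is even and $|a|+|b|\le\lambda/2+8r\le\lambda-2$, so $W_{a,b}$ is defined. Along $\gamma_j$, the components (2) of each of these three fields equal $e^{i\nu\theta}e^{2\pi ijd/r}$ times a vector in $\mathbb C^3$ independent of $j$ and $\theta$.

These three vectors are independent for small $s_0$. Indeed, for the two positive values of $b$, the limits (3) are nonzero multiples of $(\lambda-\nu+qb,-b,ib)$. Since $\nu\ne\lambda$, they span the plane $\{(x,-y,iy):x,y\in\mathbb C\}$. The limit for the negative value of $b$ is not in this plane.

Now expand the prescribed data in Fourier series in $\theta$ and in $j\in\mathbb Z/r$, and take real parts. ∎

In the next lemma it is essential that the degree does not depend on $\tau$.

**Lemma 6 (loops).** *There are $J\in\mathbb N$ and $\tau_0>0$ such that for every $\tau\in(0,\tau_0]$ there is a trigonometric polynomial $B:\mathbb R/2\pi\mathbb Z\to\mathbb C\setminus\{0\}$, of degree at most $J$ and winding number $1$, with*
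$$\tau\operatorname{Re}(B^3)'+\operatorname{Im}B^3>0.$$

*Proof.* For $y:\mathbb R\to\mathbb C$ put $D[y]=\operatorname{Re}y^3-\operatorname{Im}(y^3)'$. If $iy^3=u+iv$, then $D[y]=u'+v$.

*Step 1: a smooth solution on the line.* Choose a real $u\in C_c^\infty(\mathbb R)$ with $u'>-1$ and $u(0)=0<u'(0)$. Choose a smooth real $v>-u'$ with $v(0)<0$, equal to $1$ outside a small interval around $0$ on which $u'>0$.

The curve $u+iv$ starts and ends at $i$ and avoids $0$. It crosses the negative imaginary axis exactly once, counterclockwise. Concatenate three translates of this curve, divide by $i$, and take a cube root. We obtain a nowhere zero $y_0$ which equals $1$ outside a compact set, winds once around $0$, and satisfies $D[y_0]>0$.

A $C^1$-small modification gives a nowhere zero $y_1$ with $D[y_1]>0$ and
$$y_1(t)=1-i\delta\operatorname{sgn}t\qquad(|t|\ge L),$$
for some $L>0$ and $0<\delta<1/20$.

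*Step 2: a polynomial solution.* Fix a polynomial $p$ sufficiently close to $y_1$ in $C^1[-L-2,L+2]$. Put
$$y=p+M,\qquad M(t)=\big(t/(L+1)\big)^{2J}.$$
We claim that, for large $J$, both $y\neq0$ and $D[y]>0$ on $\mathbb R$.

* On $|t|\le L$, we have $M\to0$ in $C^1$, and the claim follows.
* On $L\le|t|\le L+2$, we have $\operatorname{Re}y\ge\frac12$, $|\operatorname{Im}y|\le2\delta$, $|p'|\le\delta$ and $M'\operatorname{Im}y\le0$. Hence
$$D[y]=\operatorname{Re}y^3-3\operatorname{Im}(y^2p')-6M'\operatorname{Re}y\operatorname{Im}y\ge\operatorname{Re}y^3-3\delta|y|^2>0 .$$
* On $|t|\ge L+2$, we have $(J|p|+|p'|)/M\to0$ uniformly, and $|M'|\le2JM$. So $y/M\to1$ uniformly, and the same expression for $D[y]$ gives $D[y]/M^3\to1$ uniformly.

Fix such a $J$ with $2J>\deg p$. Then $D[y]$ is a positive polynomial of degree $6J$. Since $\operatorname{Re}y>0$ for $|t|\ge L$, the argument of $y$ increases by exactly $2\pi$ along $\mathbb R$.

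*Step 3: passing to the circle.* For $|x|<\pi$ put $t=(2/\tau)\tan(x/2)$ and
$$B(x)=e^{i\pi/6}\cos^{2J}(x/2)\,y(t).$$
This extends to a nowhere zero trigonometric polynomial of degree at most $J$ and winding number $1$. Differentiation gives
$$\tau\operatorname{Re}(B^3)'+\operatorname{Im}B^3=\cos^{6J}(x/2)\Big[D[y]-\frac{\tau^2}{4}\operatorname{Im}\big(t^2(y^3)'-6Jt\,y^3\big)\Big].$$
The polynomial $t^2(y^3)'-6Jty^3$ has degree at most $6J$, because its leading terms cancel. So for all small $\tau$ the bracket is at least $D[y]/2$ on $\mathbb R$. Finally, $\cos^{6J}(x/2)D[y](t)$ has a positive limit as $x\to\pm\pi$. ∎

### Proof of Proposition 4

Take $c_1=\min\{\tau_0/2,\,1/(8J)\}$.

*Step 1: local coordinates.* Choose a point of $\gamma_j$, and a complex geodesic normal coordinate $w$ on a small disc orthogonal to $\gamma_j$ there. Transporting this disc by the flow gives tubular coordinates $(w,\theta)$ with $K=\partial_\theta$. Choose them positively oriented. Put $\Lambda=\lambda|K|$, evaluated on $\gamma_j$, so that $\Lambda\ge\lambda$.

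Describe a field $V$ by
$$g=V\cdot K,\qquad\psi=\overline{dw(V)}.$$
The projection of $V$ to $K^\perp$ vanishes exactly where $\psi=0$. Along $w=0$, applying $dw$ to (4) and conjugating gives, for $V\in E_\lambda$,
$$2\partial_wg=(\partial_\theta-i\Lambda)\psi.\tag{7}$$

The cubic term of $f$ is harmonic and nonzero. So, after rotating $w$ and using (5), the field $V_f$ has
$$g=\operatorname{Re}\big(-i\Lambda Aw^3/3\big)+O(|w|^4),\qquad\psi=Aw^2+O(|w|^3),\qquad A>0.\tag{8}$$

*Step 2: the perturbation.* Write $k=k_1+\dots+k_{r-1}$ with integers $0\le k_j\le c_1\lambda$, and put $k_r=0$. If $k_j=0$, let $\beta_j=e^{i\pi/6}$. Otherwise let $\beta_j(\theta)=B(2k_j\theta)$, where $B$ is given by Lemma 6 for $\tau=2k_j/\Lambda$. In both cases, $\beta_j$ is nowhere zero, has winding number $2k_j$, and satisfies
$$\operatorname{Re}\big[(\partial_\theta-i\Lambda)\beta_j^3\big]>0.\tag{9}$$

The frequencies of $\beta_j^2$ are even and have modulus at most $4k_jJ\le\lambda/2$. By Lemma 5 there is $W\in E_\lambda$ with
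$$\psi_W=-A\beta_j^2,\qquad g_W=0\qquad\text{on each }\gamma_j.$$
In the case $I'=I-2$ we make one change: on $\gamma_r$ we prescribe $g_W=1$. Set
$$V^\varepsilon=V_f+\varepsilon^2W\in E_\lambda.$$

*Step 3: $V^\varepsilon$ has no zeros for small $\varepsilon>0$.* This is clear outside fixed small tubes around the $\gamma_j$. In such a tube, (8) shows that the zeros of $\psi$ satisfy $|w|=O(\varepsilon)$. Put $w=\varepsilon u$. Then
$$\varepsilon^{-2}\psi\to A(u^2-\beta_j^2)\qquad\text{in }C^1_{\rm loc}.$$
So $\psi$ vanishes transversally, along exactly two closed strands
$$w=\pm\varepsilon\beta_j(\theta)+O(\varepsilon^2).$$
The projection of $V^\varepsilon$ to $K^\perp$ is represented by $\bar\psi$, so it has transverse index $-1$ at each strand.

If $g_W=0$ on $\gamma_j$, then (7) and (8) give
$$\varepsilon^{-3}g\to A\operatorname{Re}\big[-i\Lambda u^3/3-u(\partial_\theta-i\Lambda)\beta_j^2\big].$$
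At $u=\pm\beta_j$ this limit equals
$$\mp\tfrac23A\operatorname{Re}\big[(\partial_\theta-i\Lambda)\beta_j^3\big].$$
By (9), $g$ is negative along one strand and positive along the other. If instead $g_W=1$, then $\varepsilon^{-2}g\to1$, and $g$ is positive along both strands. In either case $V^\varepsilon$ has no zeros in the tube.

*Step 4: the Hopf invariant.* Choose the tubes so that $\tilde f=f$ on them and they contain no critical orbits other than the $\gamma_j$. Let $\chi$ be a cutoff function supported in the tubes and equal to $1$ near the $\gamma_j$. For $\tilde f$ close to $f$ and $\varepsilon$ small, the segment from $V^\varepsilon$ to
$$U=V_{\tilde f}+\varepsilon^2\chi W$$
consists of nowhere zero fields.

Apply Lemma 3 to $U$. The link $C$ consists of the nondegenerate critical orbits of $\tilde f$ and the $2r$ strands. Each component is oriented along or against $K$ according to the sign of its index. Let $x_\pm\in\frac13\mathbb Z$ be the sum of the indices of the components of $C_\pm$, with the exceptional orbit again counted as $1/3$. The Poincaré–Hopf theorem on the orbit space and Step 3 give, respectively,
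$$x_++x_-=\tfrac43,\qquad x_+-x_-=I'.$$

The two strands near $\gamma_j$ have linking number $q+2k_j$. Every other pair of components links as the corresponding orbits do. Therefore
$$\operatorname{lk}(C_+,C_-)=qx_+x_-+2k,\qquad H(V^\varepsilon)=H(U)=h_q(I')-2k.$$
In particular $h_q(I')$ is an integer. Taking $I'=I$ shows that $3I=6x_+-4$ is an even integer. Hence $h_q(I-2)-h_q(I)=q-qI$ is odd.

*Step 5: overtwistedness.* We use the Bennequin inequality: in a tight contact structure on $S^3$, every transverse unknot has self-linking number $\mathrm{sl}\le-1$ [B, E2].

The function $f$ has mean zero, because $K\in E_2\oplus E_{-2}$ is $L^2$-orthogonal to $E_\lambda$. Shrinking the tubes if necessary, choose regular orbits $\ell_\pm$ outside them, not critical for $\tilde f$, on which $\pm f>0$ and $\pm\tilde f>0$. Orient $\ell_\pm$ by $\pm K$. For small $\varepsilon$, these unknots are positively transverse to the orthogonal plane fields along the whole segment from $V^\varepsilon$ to $U$. So their self-linking numbers can be computed in $U^\perp$.

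The section $X=U\times K$ of $U^\perp$ has oriented zero set $C_+-C_-$, since $U^\perp=\pm K^\perp$ as oriented planes along $C_\pm$. Along $\ell_\pm$ the section $X$ is invariant. Pushing $\ell_\pm$ along $X$ therefore gives another orbit, which has linking number $q$ with $\ell_\pm$.

Relative to a global trivialization of $U^\perp$, the winding number of $X$ along $\ell_\pm$ is
$$\operatorname{lk}(\ell_\pm,C_+-C_-)=\pm qI'.$$
Thus $\mathrm{sl}(\ell_\pm)=q\mp qI'$. Since $I'\ge2$, one of these numbers is $q+3I'\ge3$. Hence $(V^\varepsilon)^\perp$ is overtwisted. ∎

## 5. Construction of admissible functions

For large even $\lambda$ put
$$r=\Big\lfloor\frac{\lambda-2}{6000}\Big\rfloor,\qquad N=3r,\qquad n_*=500N.$$
Then $2\le r$, $8r\le\lambda/2-2$, $N\le\lambda/2000$, and $0\le(\lambda-2)/4-n_*<1500$.

**Proposition 7.** *There are absolute constants $c_2,C_1>0$ such that the following holds for all large even $\lambda$ and $q=\pm3$. Every closed interval of length $C_1$ in $[-c_2\lambda^2,c_2\lambda^2]$ contains a number $I$ such that, for all sufficiently small $s_0$, there is an $(r,s_0)$-admissible $f$ with $I(f)=I$.*

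### 5.1. Invariant modes

For $0\le n\le n_*$, the field $W_{-qn,n}$ is invariant and has $l=m-1-2n$. By (2), the function $W_{-qn,n}\cdot K$ is a nonzero multiple of
$$e_n=F_n(s)e^{in\vartheta},\qquad F_n=\frac{\lambda(c^2+q\sigma^2)y+(1-q)c\sigma y'}{\lambda+(1-q)n}.$$
So $V_f\in E_\lambda$ whenever $f$ is the real part of a complex linear combination of the $e_n$.

We have $F_n=c^{3n}\sigma^np_n(\sigma^2)$, where $p_n$ is a real polynomial with $\deg p_n\le m-2n$ and $p_n(0)=1$. Put $\kappa_n=p_n(1)$. In the two charts,
$$e_n=z^n\big(1+O(|z|^2)\big),\qquad e_n=\zeta^{3n}\big(\kappa_n+O(|\zeta|^2)\big),\tag{10}$$
where the brackets are smooth functions of $|z|^2$ and $|\zeta|^2$.

**Lemma 8.** *For large $\lambda$, the cubic $T(x)=\kappa_{3r}x^3-3\kappa_{2r}x^2+3\kappa_rx-\kappa_0$ has three distinct nonzero roots.*

*Proof.* The endpoint values of the Jacobi polynomials give
$$|\kappa_n|=\left|\frac{q\lambda-3(1-q)n}{\lambda+(1-q)n}\right|d_n,\qquad d_n=\frac{(m-1+n)!\;n!}{(m-1-n)!\,(3n)!}.$$
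The first factor lies in $[3,9]$. Moreover,
$$\frac{d_{n+1}}{d_n}=\frac{(m+n)(m-1-n)}{3(3n+1)(3n+2)}.$$
The numerator decreases with $n$. For $0\le n<2r$, replacing $n$ by $n+r$ multiplies the denominator by at least $9/4$. Hence $d_0d_{2r}/d_r^2$ and $d_rd_{3r}/d_{2r}^2$ are both at most $(4/9)^r$.

Write $T=\sum a_jx^j$. All the $a_j$ are nonzero, and $u=a_0a_2/a_1^2$ and $v=a_1a_3/a_2^2$ tend to $0$ as $\lambda\to\infty$. So the discriminant
$$a_1^2a_2^2\,(1-4u-4v+18uv-27u^2v^2)$$
is nonzero for large $\lambda$. ∎

Thus all critical values of $v\mapsto T(v^{3r})$ are nonzero. Fix a unit complex number $\omega$ with $\operatorname{Re}\omega\ne0$ such that all critical values of $\operatorname{Re}(\omega T(v^{3r}))$ are nonzero.

Separating variables in (6) gives
$$(\rho F_n')'+\rho Q_nF_n=0,\qquad\rho=\frac{c\sigma}{|K|^2},\qquad Q_n=\lambda^2-\frac{2q\lambda}{|K|^2}-n^2\Theta,\qquad\Theta=\frac9{c^2}+\frac1{\sigma^2}.\tag{11}$$
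In particular, the zeros of $F_n$ in $(0,\pi/2)$ are simple.

**Lemma 9.** *The following hold for large $\lambda$.*

*(i) $F_N$ has at least $0.28\lambda$ zeros in $[\pi/5,\pi/2)$ and at most $0.22\lambda$ zeros in $(0,\pi/5)$.*

*(ii) $F_{n_*}$ and $F_{n_*-1}$ have no zeros in $[\pi/5,\pi/2)$.*

*(iii) For each $s\in(0,\pi/2)$ there are $n,n'\in(N,n_*]$ with $0<n'-n\le10$ and $F_n(s)F_{n'}(s)\ne0$.*

*Proof.* (i) On $[0.2\pi,0.49\pi]$ we have $\Theta<10^4$, so $N^2\Theta\le\lambda^2/400$. There the function $\sqrt\rho\,F_N$ solves $u''+(Q_N+O(1))u=0$, and the coefficient is at least $(0.99\lambda)^2$. Sturm comparison gives at least $0.29\cdot0.99\lambda-1\ge0.28\lambda$ zeros. The total number of zeros in $(0,\pi/2)$ is at most $\deg p_N\le\lambda/2$.

(ii) On $[\pi/5,\pi/2)$ we have $\Theta\ge\Theta(\pi/5)>16.6$. Both indices equal $\lambda/4+O(1)$, so $Q_n<0$ there. A zero $s_1$ in this interval would give
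$$\int_{s_1}^{\pi/2}\rho\,(F_n'^2-Q_nF_n^2)\,ds=0,$$
which is impossible.

(iii) By (ii) we may assume $s<\pi/5$. Let $Z_n$ be the number of zeros of $F_n$ in $(0,s)$. Suppose that $N\le n<n'$ and $F_{n'}(s)=0$. Since $Q_n>Q_{n'}$, Sturm comparison gives a zero of $F_n$ inside each nodal interval of $F_{n'}$ in $(0,s)$. This includes the first interval, because $\rho(F_nF_{n'}'-F_n'F_{n'})$ tends to $0$ at the endpoint $0$. Thus $Z_n\ge Z_{n'}+1$.

Consequently, at most $Z_N\le0.22\lambda$ indices $n\in(N,n_*]$ satisfy $F_n(s)=0$. There are $1497r\ge0.249\lambda$ indices in all. So at least $0.029\lambda$ indices, lying in an interval of length at most $\lambda/4$, have $F_n(s)\ne0$. Two of them differ by at most $10$. ∎

### 5.2. Resolving a checkerboard

Let $f_*=\operatorname{Re}(\omega e_N)$. Its *nodes* are the points $(s,\vartheta)$ of the orbit space with
$$0<s<\pi/2,\qquad F_N(s)=0,\qquad\operatorname{Re}(\omega e^{iN\vartheta})=0.$$
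They are nondegenerate saddles. There are $2N$ of them for each zero of $F_N$, at angles of the form $\vartheta_0+(\pi/N)\mathbb Z$.

Let $\mathcal G$ be the real span of $\operatorname{Re}e_n$ and $\operatorname{Im}e_n$ for $N<n\le n_*$. If $G\in\mathcal G$ vanishes at no node, put
$$S(G)=\sum_{x\text{ node}}\operatorname{sgn}G(x).$$

**Lemma 10.** *There is an absolute constant $C_1$ such that every closed interval of length $C_1$ in $[-0.12N\lambda,\,0.12N\lambda]$ contains a value of $S$.*

*Proof.* Since $2N$ divides $n_*$, the function $F_{n_*}(s)\cos n_*(\vartheta-\vartheta_0)\in\mathcal G$ equals $F_{n_*}(s)$ at every node. By Lemma 9(iii), evaluation at each node is a nonzero functional on $\mathcal G$. So a small generic perturbation $G_1$ of this function vanishes at no node. By Lemma 9(i) and (ii),
$$|S(G_1)|\ge2N(0.28-0.22)\lambda=0.12N\lambda .$$

Each node defines a hyperplane in $\mathcal G$. We claim that the number of nodes defining any one hyperplane is bounded by an absolute constant. Fix a node $x=(s,\vartheta)$, and let $x'=(s',\vartheta')$ define the same hyperplane. Then there is a real $\tau\ne0$ with
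$$e_n(x')=\tau e_n(x)\qquad(N<n\le n_*).$$
For the indices $n,n'$ of Lemma 9(iii), the number $e^{i(n'-n)(\vartheta'-\vartheta)}$ is real. This leaves at most $20$ choices of $\vartheta'$.

The degrees of $p_{n_*}$ and $p_{n_*-1}$ are bounded by an absolute constant. If $F_{n_*-1}(s)=0$, then $F_{n_*-1}(s')=0$, which leaves boundedly many choices of $s'$. Otherwise the function
$$\Big(\frac{F_{n_*}}{F_{n_*-1}}\Big)^2=\sigma^2(1-\sigma^2)^3\Big(\frac{p_{n_*}(\sigma^2)}{p_{n_*-1}(\sigma^2)}\Big)^2$$
takes the same value at $s$ and $s'$. It is a rational function of $\sigma^2$ of bounded degree, and it is nonconstant because it has a simple zero at $\sigma^2=0$. Again there are boundedly many choices of $s'$. This proves the claim.

A generic path from $G_1$ to $-G_1$ crosses the distinct hyperplanes one at a time. Along it, $S$ passes from $S(G_1)$ to $-S(G_1)$ in bounded jumps. ∎

### 5.3. Proof of Proposition 7

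Fix $G\in\mathcal G$ vanishing at no node. For every small $s_0$ we shall construct an admissible $f$ with
$$I(f)=I_0-S(G),\tag{12}$$
where $I_0$ is independent of $G$ and $s_0$, and $|I_0|\le2N$. Since $N\sim\lambda/2000$, the proposition then follows from Lemma 10. In the rest of this proof $\lambda$ and $G$ are fixed, and constants may depend on them.

*Step 1: creating the cubic zeros.* Put
$$t=\sin s_0,\qquad u_j=e^{2\pi ij/r},\qquad\Phi(u)=\omega(u^r-1)^3.$$
For a complex polynomial $\Psi=\sum_{n\le N}a_nu^n$ define
$$\iota_t\Psi=\operatorname{Re}\sum_{n\le N}a_nt^{N-n}e_n .$$
By (10), in the coordinate $u=z/t$ we have $t^{-N}\iota_t\Psi\to\operatorname{Re}\Psi$ and $t^{-N}G\to0$ in $C^\infty_{\rm loc}$ as $t\to0$.

For a real function of $u$, let $\mathcal J\in\mathbb R^{5r}$ record its value, gradient and trace-free Hessian at $u_1,\dots,u_r$. On polynomials of degree less than $N=3r$, the map $\Psi\mapsto\mathcal J(\operatorname{Re}\Psi)$ is onto, by Hermite interpolation. Therefore, for small $t$, the maps $\Psi\mapsto\mathcal J(t^{-N}\iota_t\Psi)$ have uniformly bounded right inverses.

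Let $0<\delta\le1$. Since $\mathcal J(\operatorname{Re}\Phi)=0$, there are polynomials $\Psi_t$ of degree less than $N$, tending to $0$ uniformly in $\delta$, such that
$$f_t=\iota_t(\Phi+\Psi_t)+\delta G$$
satisfies $\mathcal J(f_t)=0$. At $z=tu_j$, the Hessian of $f_t$ is then a multiple of the identity. The elliptic equation (6) forces this multiple to be zero. So $f_t$ vanishes to order at least three on every $\gamma_j$.

As $t\to0$ we have the following limits, in $C^\infty$ on compact sets:
$$f_t\to f_*+\delta G,\qquad t^{-N}f_t\big|_{z=tu}\to\operatorname{Re}\Phi(u),\qquad t^{-N}f_t\big|_{\zeta=t^{1/3}v}\to\operatorname{Re}\big(\omega T(v^{3r})\big).\tag{13}$$
We use them to locate all critical points of $f_t$.

*Step 2: two annuli without critical points.* By (10), uniformly in $\delta$ and small $t$,
$$\begin{aligned}
|df_t-d\operatorname{Re}(\omega z^N)|&\le C\big(|z|^N+t|z|^{N-2}\big)&&(t\le|z|\le\tfrac12),\\
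|df_t-d\operatorname{Re}(\omega\kappa_N\zeta^{3N})|&\le C\big(|\zeta|^{3N}+t^{1/3}|\zeta|^{3N-2}\big)&&(t^{1/3}\le|\zeta|\le\tfrac12).
\end{aligned}$$
The main terms have norms $N|z|^{N-1}$ and $3N|\kappa_N||\zeta|^{3N-1}$. So there are a small $\rho_0$ and a large $L$, independent of $\delta$ and $t$, such that $f_t$ has no critical points in
$$Lt\le|z|\le\rho_0\qquad\text{or}\qquad Lt^{1/3}\le|\zeta|\le\rho_0.$$
We also require that $f_*$ have no critical points in the two punctured closed discs of radius $\rho_0$. Finally, we take $L$ larger than the modulus of every critical point of the last two limits in (13).

*Step 3: the inner discs.* The critical points of $\operatorname{Re}\Phi$ are $0$ and the $u_j$. At $u_j$, the rescaled functions have vanishing $2$-jets, and they converge in $C^4$ to a function whose cubic term is nonzero and harmonic. Their gradients are therefore bounded below by a constant times $|u-u_j|^2$ on a fixed neighbourhood. Thus the order of vanishing is exactly three, and no other critical points lie nearby.

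At $u=0$, the function $\operatorname{Re}\Phi$ has index $1-r$ and value $-\operatorname{Re}\omega\ne0$. The critical points of $\operatorname{Re}(\omega T(v^{3r}))$ have nonzero values, by the choice of $\omega$, and negative indices with sum $1-3N$.

By stability of the index, for small $t$ the critical points of $f_t$ in the two inner discs, other than the $\gamma_j$, have nonzero values and contribute a fixed number $I_0$ to $I(f_t)$. This number is determined by the two limit functions alone, and
$$|I_0|\le(r-1)+\tfrac13(3N-1)\le2N .$$

*Step 4: the remaining region.* Outside the two discs of radius $\rho_0$, the critical points of $f_*$ are the nodes and finitely many points with $F_N'=0$ and $f_*\ne0$. Rotation of $\vartheta$ by $\pi/N$ permutes the latter points, preserves their indices, and reverses the sign of $f_*$. So their contributions cancel, and this persists under small perturbations.

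For small $\delta$, the function $f_*+\delta G$ has exactly one critical point near each node $x$. It is a nondegenerate saddle with value $\delta G(x)+O(\delta^2)$, and contributes $-\operatorname{sgn}G(x)$.

Fix such a $\delta$, and then take $t$ sufficiently small. By (13), the critical points of $f_t$ in this region have nonzero values and contribute $-S(G)$ in total. Hence $f_t$ is admissible and satisfies (12). ∎

## 6. Proof of Theorem 1(b)

Let $\lambda$ be large and even, take $r$ as in Section 5, and let $|h|\le c_0\lambda^4$. The function $h_3$ increases on $[0,\infty)$, and $h_{-3}$ decreases there. Put $h_*=h_{-3}(4+C_1)$, an absolute constant. Choose $q$ and an interval as follows.

* If $h\ge h_*$, take $q=3$. Let $x\ge2$ be the least real number with $h_3(x)\ge h$, and take the interval $[x+2,\,x+2+C_1]$.
* If $h<h_*$, take $q=-3$. Let $x>4+C_1$ solve $h_{-3}(x)=h$, and take the interval $[x-C_1,\,x]$.

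Since $h_q$ is quadratic, there is an absolute constant $C$ such that every $I$ in the chosen interval satisfies
$$4\le I\le C\big(1+\sqrt{|h|}\big),\qquad 0\le h_q(I')-h\le C\big(1+\sqrt{|h|}\big)\quad\text{for }I'\in\{I,I-2\}.$$

As $r\sim\lambda/6000$, we can fix $c_0>0$ so small that, for all large $\lambda$,
$$C\big(1+\sqrt{c_0}\,\lambda^2\big)\le\min\big\{c_2\lambda^2,\ 2(r-1)\lfloor c_1\lambda\rfloor\big\}.$$
Proposition 7 then gives an admissible $f$ with $I=I(f)$ in the chosen interval, and with $s_0$ small enough for Proposition 4.

By Proposition 4, one of the integers $h_q(I)$ and $h_q(I-2)$ has the same parity as $h$. For that choice of $I'$ we have
$$h=h_q(I')-2k,\qquad0\le k\le(r-1)\lfloor c_1\lambda\rfloor .$$
Proposition 4 now shows that $\xi_h$ is realized at $\lambda$. ∎

Corollary 2 follows from Theorem 1 and Eliashberg's classification.

## References

[B] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.

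[CH] S. S. Chern and R. S. Hamilton, *On Riemannian metrics adapted to three-dimensional contact manifolds*, Lecture Notes in Math. 1111, Springer, 1985, 279–308.

[CK] R. Cardona and W. Kepplinger, *Contact topology and intrinsic characterization of transversely vanishing curl eigenforms*, arXiv:2610.36212.

[D] E. Dufraine, *About homotopy classes of non-singular vector fields on the three-sphere*, Qual. Theory Dyn. Syst. 3 (2002), 361–376.

[E1] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989), 623–637.

[E2] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992), 165–192.

[EG] J. Etnyre and R. Ghrist, *Contact topology and hydrodynamics I: Beltrami fields and the Seifert conjecture*, Nonlinearity 13 (2000), 441–458.

[EJN] A. Eremenko, D. Jakobson and N. Nadirashvili, *On nodal sets and nodal domains on $S^2$ and $\mathbb R^2$*, Ann. Inst. Fourier 57 (2007), 2345–2360.

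[K] R. Komendarczyk, *Tight Beltrami fields with symmetry*, Geom. Dedicata 134 (2008), 217–238.

[PS1] D. Peralta-Salas and R. Slobodeanu, *Energy minimizing Beltrami fields on Sasakian 3-manifolds*, Int. Math. Res. Not. (2021), 6656–6690.

[PS2] D. Peralta-Salas and R. Slobodeanu, *Contact structures and Beltrami fields on the torus and the sphere*, Indiana Univ. Math. J. (2023); arXiv:2004.10185.
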